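\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\mascB}{\mathscr B}
\newcommand{\mascP}{\mathscr P}
\newcommand{\maclS}{\mathcal S}
\newcommand{\maclA}{\mathcal A}
\newcommand{\BV}{\mathfrak V}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Bargmann transform on modulation spaces]
{A short proof of the bijectivity of the Bargmann transform on
modulation spaces with non-moderate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

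\begin{abstract}
We give a short proof of Toft's theorem that the Bargmann transform
maps modulation spaces with weakly subgaussian weights isometrically
onto weighted mixed Lebesgue spaces of entire functions. The inverse is
written as a single integral, which converges because of one mean-value
inequality and one shift of contour. The proof starts from the
definitions, covers all Lebesgue exponents in $(0,\infty]$, and uses
only a lower bound on the weight.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

In this paper we give an elementary proof of the main theorem of Toft
\cite{To1}. The theorem says that the Bargmann transform $\BV$ is an
isometric bijection from the modulation space $M(\omega,\mascB)$ to a
space $A(\omega,\mascB)$ of entire functions. Here $\mascB$ is a mixed
Lebesgue space with exponents in $(0,\infty]$, and $\omega$ belongs to a
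class $\mascP_Q^0$ of weights which may grow or decay faster than any
exponential. The isometry is built into the definitions. The difficulty
is to show that each $F\in A(\omega,\mascB)$ is the transform of an
element of the Gelfand-Shilov distribution space $\maclS_{1/2}'$.

\medskip

The images of $L^2$ and of the tempered distributions were found by
Bargmann \cite{B1,B2}. Classical modulation spaces were considered by
Feichtinger, Gr\"ochenig and Walnut \cite{FG,FGW}, and a detailed proof
of surjectivity for polynomially moderate weights was given by Signahl
and Toft \cite{SiT}.

The proof in \cite{To1} is a reduction to a Hilbert space. Different
spaces $A(\omega,\mascB)$ are compared within admissible families of
weights, by means of a local regularity condition on $\omega$ and mean
values over shrinking balls. The weight is then replaced by a smaller,
rotation invariant one in the same class. For that weight one proves
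that $M(\omega,L^2)$ is complete and that the monomials form an
orthogonal basis for $A(\omega,L^2)$. Finally the monomials are matched
with the Hermite functions.

A second route is available from the later paper \cite{To2}. There
modulation spaces are defined inside a larger space of Hermite series,
which $\BV$ maps onto the set of all entire functions. With that
definition surjectivity is immediate, but to recover the theorem in
\cite{To1} one must still show that the series belongs to
$\maclS_{1/2}'$. This follows from a pointwise bound for $F$ and the
description of $\BV(\maclS_{1/2}')$ in \cite{To2}. That description
rests on two further theorems. One characterizes $\maclS_{1/2}$ and its
dual by Hermite coefficients, and the other translates bounds on Taylor
coefficients into growth conditions.

\medskip

We use no Hermite expansions, Hilbert spaces, density theorems or
auxiliary weights. The preimage $f$ of $F$ is defined directly by
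\begin{equation}\label{inverse}
\scal f\fy=\int_{\cc d}F(\overline w)\,(\BV\fy)(w)\,d\mu(w),
\qquad \fy\in\maclS_{1/2}(\rr d),
\end{equation}
where $d\mu(w)=\pi^{-d}e^{-|w|^2}d\lambda(w)$ and $d\lambda$ is the
Lebesgue measure on $\cc d$. Surjectivity then comes from three
observations:
\begin{enumerate}
\item $|F(w)|\le C_\ep e^{(1/2+\ep)|w|^2}$ for \emph{every} $\ep>0$, by
the mean-value inequality on balls of radius one;
\item $|\BV\fy(w)|\le Ce^{(1/2-\delta)|w|^2}$ for \emph{some}
$\delta>0$, by a shift of contour;
\item hence \eqref{inverse} converges, and when $\fy$ is the Bargmann
kernel, the mean-value property turns it into $\BV f=F$.
\end{enumerate}
Balls of fixed radius give a crude bound in (1). The loss is absorbed by
the gain in (2), and this is why no regularity of $\omega$ is needed.

Our contribution is the short and self-contained argument, and its
ingredients have well-known sources. The pairing \eqref{inverse} and the
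reproducing formula in (3) go back to Bargmann \cite{B1,B2}, and
inversion by the adjoint is basic in coorbit theory \cite{FG}.
Estimates like (1) are standard for Fock spaces \cite{JPR}. The plan of
first finding a distribution and then invoking the isometry is that of
\cite{SiT,To1}. The bound (2) is known (see \cite{JE,GZ,CRT}), and the
contour shift which we use for it is familiar from the theory of the FBI
transform \cite{Sj}. We prove all of these facts in the form needed,
assuming only textbook analysis.

Section \ref{sec2} contains the definitions, Section \ref{sec3} the
proof, and Section \ref{sec4} two quick consequences.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%

Here we introduce the spaces and transforms, normalized as in
\cite{To1}. We identify $(x,\xi)\in\rr{2d}$ with $x+i\xi\in\cc d$, and
write $A(\cc d)$ for the set of entire functions. The bracket
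$\scal\cdo\cdo$ is always bilinear. It denotes $\sum z_jw_j$ on $\cc d$,
and also the action of a distribution on a test function.

\subsection{Weight functions}

Our only assumption on the weight $\omega$ is that it is a positive
measurable function on $\rr{2d}$ such that
\begin{equation}\label{weight}
\sup_{X\in\rr{2d}}\frac{e^{-\ep|X|^2}}{\omega(X)}<\infty
\quad\text{for every }\ep>0 .
\end{equation}
Every weight in $\mascP_Q^0(\rr{2d})$ has this property. Indeed, the
definition of that class requires \eqref{weight} for both $\omega$ and
$1/\omega$, together with a local comparison of
$\omega(X+Y)\omega(X-Y)$ and $\omega(X)^2$.

\subsection{Gelfand-Shilov spaces}

For $h>0$, let $\maclS_{1/2,h}$ be the space of all
$\fy\in C^\infty(\rr d)$ for which the norm
$$
\sup_{\alpha,\beta\in\mathbf N^d}\ \sup_{u\in\rr d}
\frac{|u^\beta\partial^\alpha\fy(u)|}
{h^{|\alpha|+|\beta|}\sqrt{\alpha!\,\beta!}}
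$$
is finite. These spaces increase with $h$, and $\maclS_{1/2}(\rr d)$ is
their union. Its dual $\maclS_{1/2}'(\rr d)$ consists of the linear
forms which are bounded on each $\maclS_{1/2,h}$.

We regard the test functions as entire functions, as in
\cite[Chapter IV]{GS}. For $0<a\le1/4$, let $E_a$ be the Banach space of
all $\fy\in A(\cc d)$ such that
$$
\nm\fy a\equiv\sup_{u,v\in\rr d}|\fy(u+iv)|\,e^{a|u|^2-|v|^2/a}<\infty .
$$
An entire function is identified with its restriction to $\rr d$. The
following lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{entire}
The space $\maclS_{1/2}(\rr d)$ is the union of the spaces $E_a$. A
linear form on it belongs to $\maclS_{1/2}'(\rr d)$ if and only if it is
bounded on each $E_a$.
\end{lemma}

\begin{proof}
It suffices to embed each space of either scale continuously in a space
of the other one. We use that $\sum_\beta t^{2\beta}/\beta!=e^{|t|^2}$
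for $t\in\rr d$.

Let $\fy$ have norm at most one in $\maclS_{1/2,h}$, where $h\ge1$.
Square the bound for $u^\beta\partial^\alpha\fy(u)$, divide by
$(2h^2)^{|\beta|}\beta!$ and sum over $\beta$. This gives
$$
|\partial^\alpha\fy(u)|\le
2^{d/2}h^{|\alpha|}\sqrt{\alpha!}\,e^{-|u|^2/(4h^2)} .
$$
By Taylor's formula $\fy$ is entire, and by the Cauchy-Schwarz
inequality
$$
|\fy(u+iv)|\le2^{d/2}e^{-|u|^2/(4h^2)}
\sum_\alpha2^{-|\alpha|/2}\frac{|(\sqrt2\,hv)^\alpha|}{\sqrt{\alpha!}}
\le2^de^{-|u|^2/(4h^2)+h^2|v|^2}.
$$
Thus $\nm\fy a\le2^d$ for $a=1/(4h^2)$.

Conversely, if $\nm\fy a\le1$, then
$|\fy(u+w)|\le e^{-a|u|^2/2+|w|^2/a}$ for $u\in\rr d$ and $w\in\cc d$.
Cauchy's inequality on the polydisc $|w_j|\le\sqrt{\alpha_j}$, together
with $\alpha!\le\alpha^\alpha$, gives
$$
|u^\beta\partial^\alpha\fy(u)|
\le e^{|\alpha|/a}\sqrt{\alpha!}\,|u^\beta|e^{-a|u|^2/2}
\le e^{|\alpha|/a}a^{-|\beta|/2}\sqrt{\alpha!\,\beta!}.
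$$
So $\fy$ has norm at most one in $\maclS_{1/2,h}$ for $h=e^{1/a}$.
\end{proof}

\subsection{Modulation spaces}

Let $\rr{2d}=V_1\oplus\cdots\oplus V_n$ and
$p_1,\dots,p_n\in(0,\infty]$. The quasi-norm $\nm G\mascB$ of a
measurable function $G$ is obtained by taking the $L^{p_1}$ quasi-norm
over $V_1$, then the $L^{p_2}$ quasi-norm over $V_2$, and so on. The
resulting space $\mascB$ is called a \emph{mixed quasi-norm space}.

Let $\phi(y)=\pi^{-d/4}e^{-\scal yy/2}$. The \emph{short-time Fourier
transform} of $f\in\maclS_{1/2}'(\rr d)$ is
$$
V_\phi f(x,\xi)=(2\pi)^{-d/2}\scal f{\phi(\cdo-x)e^{-i\scal\cdo\xi}},
$$
and the \emph{modulation space} $M(\omega,\mascB)$ is the set of all
$f\in\maclS_{1/2}'(\rr d)$ for which
$\nm f{M(\omega,\mascB)}\equiv\nm{\omega\,V_\phi f}\mascB$ is finite.

\subsection{The Bargmann transform}

For $z=x+i\xi\in\cc d$ and $y\in\cc d$, the Bargmann kernel is
\begin{equation}\label{kernel}
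\begin{aligned}
K_z(y)&=\pi^{-d/4}
\exp\Big(-\frac12\big(\scal zz+\scal yy\big)+\sqrt2\scal zy\Big)\\
&=e^{|z|^2/2-i\scal x\xi}\,\phi(y-\sqrt2\,x)\,e^{i\sqrt2\scal y\xi}.
\end{aligned}
\end{equation}
The \emph{Bargmann transform} of $f\in\maclS_{1/2}'(\rr d)$ is
$\BV f(z)=\scal f{K_z}$, which means $\int_{\rr d}fK_z\,dy$ when $f$ is
a test function. Lemma \ref{kernelest}\,(1) below confirms that $\BV f$
is well-defined and entire. The first line of \eqref{kernel} gives the
Gaussian integral
\begin{equation}\label{gauss}
\BV K_w(z)=\int_{\rr d}K_w(y)K_z(y)\,dy=e^{\scal zw},
\end{equation}
and the second line gives
\begin{equation}\label{link}
|V_\phi f(X)|=(2\pi)^{-d/2}e^{-|X|^2/4}\,|\BV f(\overline X/\sqrt2)|,
\qquad X\in\cc d .
\end{equation}
Accordingly, $A(\omega,\mascB)$ is the set of all $F\in A(\cc d)$ such
that
\begin{equation}\label{Anorm}
\nm F{A(\omega,\mascB)}\equiv
(2\pi)^{-d/2}\nm{\omega\,e^{-|\cdo|^2/4}\,SF}\mascB<\infty,
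\qquad SF(X)=F(\overline X/\sqrt2).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Mean values and bijectivity of the Bargmann transform}
\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

We first take mean values to obtain a growth estimate and a reproducing
formula on $A(\omega,\mascB)$. Then we estimate the Bargmann kernel and
prove the theorem.

\subsection{Estimates for entire functions}

Let $\maclA$ be the set of all $F\in A(\cc d)$ such that
$F(z)e^{-(1/2+\ep)|z|^2}$ is bounded for every $\ep>0$. Then
\begin{equation}\label{repr}
\int_{\cc d}F(\overline w)e^{\scal zw}\,d\mu(w)
=\int_{\cc d}F(z+\zeta)e^{-\scal\zeta{\overline z}}\,d\mu(\zeta)
=F(z),\qquad F\in\maclA .
\end{equation}
Indeed, the integrals converge absolutely, and the first equality is the
substitution $\overline w=z+\zeta$. The second is the mean-value
property, since the integrand is entire in $\zeta$ and $\mu$ is a
rotation invariant probability measure.

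\begin{lemma}\label{growth}
Let $\mascB$ be a mixed quasi-norm space on $\rr{2d}$, and let $\omega$
satisfy \eqref{weight}. For every $\ep>0$ there is a constant $C_\ep$
such that
$$
|F(z)|\le C_\ep\nm F{A(\omega,\mascB)}\,e^{(1/2+\ep)|z|^2},
\qquad F\in A(\omega,\mascB),\ z\in\cc d .
$$
In particular, $A(\omega,\mascB)\subseteq\maclA$.
\end{lemma}

\begin{proof}
Let $G=SF$ and $r=\min(1,p_1,\dots,p_n)$, and let $\chi$ be the
characteristic function of the ball of radius one centered at $X$. With
constants independent of $F$ and $X$, we have
$$
|G(X)|\le C_1\nm{\chi G}{L^r}\le C_2\nm{\chi G}\mascB
\le C_3\nm F{A(\omega,\mascB)}
\sup_{|Y-X|\le1}\frac{e^{|Y|^2/4}}{\omega(Y)} .
$$
The first inequality holds because $\overline G$ is entire, so that
$|G|^r$ is subharmonic. The second is H\"older's inequality on
$V_1,\dots,V_n$ in turn: we have $r\le p_j$, and the projection of the
ball on $V_j$ has finite measure, independent of $X$. The third follows
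from \eqref{Anorm}.

By \eqref{weight}, the supremum is at most a constant times
$e^{(1/4+\ep/4)(|X|+1)^2}$, and hence at most a constant times
$e^{(1/4+\ep/2)|X|^2}$. Now take $X=\sqrt2\,\overline z$.
\end{proof}

\subsection{Bijectivity on modulation spaces}

For $\omega\in\mascP_Q^0(\rr{2d})$, the following is the main theorem of
\cite{To1}.

\begin{thm}\label{mainthm}
Suppose that $\omega$ satisfies \eqref{weight}. Then, for every mixed
quasi-norm space $\mascB$ on $\rr{2d}$, the Bargmann transform is an
isometric bijection from $M(\omega,\mascB)$ onto $A(\omega,\mascB)$. Its
inverse $F\mapsto f$ is given by \eqref{inverse}.
\end{thm}

The proof needs one more lemma.

\begin{lemma}\label{kernelest}
Let $0<a\le1/4$. Then:
\begin{enumerate}
\item $\nm{K_z}a\le e^{(1/2+4a)|z|^2}$, and $z\mapsto K_z$ is entire
with values in $E_a$;
\item $|\BV\fy(z)|\le C\nm\fy a\,e^{(1/2-a/4)|z|^2}$ for $\fy\in E_a$,
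where $C$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=x+i\xi$. By \eqref{kernel},
\begin{equation}\label{modulus}
|K_z(u+iv)|=\pi^{-d/4}\exp\Big(\frac{|z|^2}2-\frac{|u-\sqrt2\,x|^2}2
+\frac{|v|^2}2-\sqrt2\scal v\xi\Big).
\end{equation}

(1) The estimate follows from \eqref{modulus} and the inequalities
$$
a|u|^2\le\frac{|u-\sqrt2\,x|^2}2+4a|x|^2,\qquad
\sqrt2\,|\scal v\xi|\le\frac{|v|^2}{8a}+4a|\xi|^2,
$$
since $1/2+1/(8a)\le1/a$. Thus $\nm{K_z}a$ is locally bounded in $z$.
Cauchy's inequalities for $z\mapsto K_z(y)$, with $y$ fixed, now show
that the Taylor series of $z\mapsto K_z$ converges in $E_a$, locally
uniformly in $z$.

(2) The function $\fy K_z$ is entire, and has Gaussian decay in
$u=\operatorname{Re}y$ when $\operatorname{Im}y$ is bounded. By Cauchy's
theorem in each variable, we may integrate it over $\rr d+iv$ instead of
$\rr d$, for any $v\in\rr d$. Hence \eqref{modulus} gives
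$$
|\BV\fy(z)|\le\nm\fy a\,e^{|z|^2/2}\,
e^{(1/a+1/2)|v|^2-\sqrt2\scal v\xi}
\int_{\rr d}e^{-a|u|^2-|u-\sqrt2\,x|^2/2}\,du .
$$
Since $|u|^2+|u-\sqrt2\,x|^2\ge|x|^2$ and $a\le1/4$, the integral is at
most $e^{-a|x|^2}\int e^{-|u|^2/4}\,du$. Choosing $v=a\xi/\sqrt2$, we
get
$$
\Big(\frac1a+\frac12\Big)|v|^2-\sqrt2\scal v\xi
=\Big(\frac{a^2}4-\frac a2\Big)|\xi|^2\le-\frac a4|\xi|^2,
$$
and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{link} and \eqref{Anorm},
\begin{equation}\label{isometry}
\nm{\BV f}{A(\omega,\mascB)}=\nm f{M(\omega,\mascB)},
\qquad f\in\maclS_{1/2}'(\rr d),
\end{equation}
where both sides may be infinite. So $\BV$ maps $M(\omega,\mascB)$
isometrically into $A(\omega,\mascB)$.

\smallskip

\emph{Surjectivity.} Let $F\in A(\omega,\mascB)$. Then $F\in\maclA$ by
Lemma \ref{growth}. Taking $\ep=a/8$ and using Lemma
\ref{kernelest}\,(2), we get
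$$
|F(\overline w)\,\BV\fy(w)|\,e^{-|w|^2}
\le C_{F,a}\nm\fy a\,e^{-a|w|^2/8},\qquad\fy\in E_a .
$$
Thus \eqref{inverse} defines a linear form $f$ which is bounded on each
$E_a$, and $f\in\maclS_{1/2}'(\rr d)$ by Lemma \ref{entire}. For
$\fy=K_z$, formulas \eqref{gauss} and \eqref{repr} give
$$
\BV f(z)=\scal f{K_z}
=\int_{\cc d}F(\overline w)e^{\scal zw}\,d\mu(w)=F(z).
$$
Finally, $f\in M(\omega,\mascB)$ by \eqref{isometry}.

\smallskip

\emph{Injectivity.} Let $f\in\maclS_{1/2}'(\rr d)$ satisfy $\BV f=0$.
Let $\fy\in E_a$, and put $b=a/32$. By Lemma \ref{kernelest}, the
$E_b$-valued integral
$$
\psi=\int_{\cc d}\BV\fy(\overline w)\,K_w\,d\mu(w)
$$
has a continuous integrand and converges absolutely, since $4b<a/4$. The
linear forms $f$ and $g\mapsto\BV g(z)$ are bounded on $E_b$, so they
may be applied under the integral sign. The first gives
$\scal f\psi=0$. The second gives $\BV\psi=\BV\fy$, by \eqref{gauss} and
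by \eqref{repr} for $\BV\fy\in\maclA$. At $z=i\xi$ this says that
$$
\int_{\rr d}(\psi-\fy)(y)\,\phi(y)\,e^{i\sqrt2\scal y\xi}\,dy=0,
\qquad\xi\in\rr d .
$$
The Fourier transform is injective on $L^1$ and $\phi>0$ on $\rr d$, so
$\psi=\fy$. Hence $\scal f\fy=0$ for every test function $\fy$, that is,
$f=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Two consequences}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%

The same estimates give the completeness of the spaces, proved in
\cite{To1} for $\omega\in\mascP_Q^0$, and the image of $\maclS_{1/2}'$,
which is described in \cite{To2}.

\begin{cor}\label{conseq}
Let $\omega$ and $\mascB$ be as in Theorem \ref{mainthm}. Then:
\begin{enumerate}
\item $A(\omega,\mascB)$ and $M(\omega,\mascB)$ are quasi-Banach spaces;
\item $\BV$ is a bijection from $\maclS_{1/2}'(\rr d)$ onto $\maclA$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{growth}, a Cauchy sequence $(F_j)$ in
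$A(\omega,\mascB)$ converges locally uniformly to an entire function
$F$. Fatou's lemma in each variable gives
$$
\nm{F-F_j}{A(\omega,\mascB)}
\le\liminf_{k\to\infty}\nm{F_k-F_j}{A(\omega,\mascB)},
$$
and the right-hand side tends to zero as $j\to\infty$. So
$A(\omega,\mascB)$ is complete, and by Theorem \ref{mainthm} so is
$M(\omega,\mascB)$.

(2) Lemmas \ref{entire} and \ref{kernelest}\,(1) show that $\BV$ maps
$\maclS_{1/2}'$ into $\maclA$. In the proof of Theorem \ref{mainthm},
injectivity was shown on all of $\maclS_{1/2}'$, and the construction of
$f$ used only that $F\in\maclA$.
\end{proof}

\begin{rem}
In Theorem \ref{mainthm} it is not enough to assume \eqref{weight} for a
single $\ep$. Let $c>0$, $\omega(X)=e^{-c|X|^2}$ and
$F(z)=e^{(1/2+c)\scal zz}$. Then
$\omega\,e^{-|\cdo|^2/4}|SF|\le e^{-c|\cdo|^2/2}$, so
$F\in A(\omega,\mascB)$ for every $\mascB$. But $F\notin\maclA$, so by
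Corollary \ref{conseq}\,(2) it is not the transform of any element of
$\maclS_{1/2}'$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B1} V. Bargmann, \emph{On a Hilbert space of analytic functions
and an associated integral transform, Part I}, Comm. Pure Appl. Math.
\textbf{14} (1961), 187--214.

\bibitem{B2} V. Bargmann, \emph{On a Hilbert space of analytic functions
and an associated integral transform, Part II}, Comm. Pure Appl. Math.
\textbf{20} (1967), 1--101.

\bibitem{CRT} M. Cappiello, L. Rodino, J. Toft, \emph{Radial symmetric
elements and the Bargmann transform}, arXiv:1403.4474.

\bibitem{FG} H. G. Feichtinger, K. Gr\"ochenig, \emph{Banach spaces
related to integrable group representations and their atomic
decompositions, I}, J. Funct. Anal. \textbf{86} (1989), 307--340.

\bibitem{FGW} H. G. Feichtinger, K. Gr\"ochenig, D. Walnut,
\emph{Wilson bases and modulation spaces}, Math. Nachr. \textbf{155}
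(1992), 7--17.

\bibitem{GS} I. M. Gelfand, G. E. Shilov, \emph{Generalized functions,
Vol. 2}, Academic Press, New York, 1968.

\bibitem{GZ} K. Gr\"ochenig, G. Zimmermann, \emph{Spaces of test
functions via the STFT}, J. Funct. Spaces Appl. \textbf{2} (2004),
25--53.

\bibitem{JPR} S. Janson, J. Peetre, R. Rochberg, \emph{Hankel forms and
the Fock space}, Rev. Mat. Iberoamericana \textbf{3} (1987), 61--138.

\bibitem{JE} A. J. E. M. Janssen, S. J. L. van Eijndhoven, \emph{Spaces
of type $W$, growth of Hermite coefficients, Wigner distribution, and
Bargmann transform}, J. Math. Anal. Appl. \textbf{152} (1990),
368--390.

\bibitem{SiT} M. Signahl, J. Toft, \emph{Mapping properties for the
Bargmann transform on modulation spaces}, arXiv:1002.3061.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques
microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{To1} J. Toft, \emph{The Bargmann transform on a broad family of
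Banach spaces, with applications to Toeplitz and pseudo-differential
operators}, arXiv:1102.0336.

\bibitem{To2} J. Toft, \emph{Images of function and distribution spaces
under the Bargmann transform}, J. Pseudo-Differ. Oper. Appl. \textbf{8}
(2017), 83--139; arXiv:1409.5238.

\end{thebibliography}

\end{document}
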